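\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fl{\mathfrak{l}}
\def\oft{\overline{\mathfrak{t}}}
\def\car{\mathfrak{car}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}
\def\ocalS{\overline{\mathcal{S}}}
\def\ocalT{\overline{\mathcal{T}}}
\def\ocalX{\overline{\mathcal{X}}}
\def\ocalY{\overline{\mathcal{Y}}}
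\def\bN{\overline{\mathcal{N}}}
\def\Q{{\overline{\mathbb{Q}}_\ell}}
\def\dcb{D_{\mathrm{c}}^{\mathrm{b}}}
\def\B{\mathrm{B}}
\def\I{\mathrm{I}}
\def\R{\mathrm{R}}
\def\Ad{\mathrm{Ad}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\Hom{\mathrm{Hom}}
\def\uHom{\underline{\mathrm{Hom}}}
\def\Ext{\mathrm{Ext}}
\def\pr{\mathrm{pr}}
\def\Sp{\mathrm{Spr}}
\def\nil{\mathrm{nil}}
\def\reg{\mathrm{reg}}

\begin{document}

\title{A short proof of the derived Lusztig correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a connected reductive group $G$ and a maximal torus $T$, with Lie
algebras $\fg$ and $\ft$. Write $N$ for the normalizer of $T$ and $W=N/T$. Each conjugacy
class $\lambda$ of Levi subgroups determines a stratum $\car_\lambda$ of $\car=\ft/\!/W$.
\medskip

Laumon and Letellier proved that, above $\car_\lambda$, the kernel of Lusztig induction
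descends along $[\ft/T]\to[\ft/N]$, and that the descended kernel defines an equivalence
$\dcb([\ft_\lambda/N])\simeq\dcb([\fg_\lambda/G])^\Sp$. Above the origin this recovers a
theorem of Rider.
\medskip

We give a short proof of both statements. We obtain a descended kernel by specialization
from the regular semisimple locus, and we show by a count of ranks that every descended
kernel defines an equivalence. The argument needs neither weights, nor Postnikov diagrams,
nor the Springer action.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group over an algebraically closed field $k$, and
$B=TU$ is a Borel subgroup with maximal torus $T$ and unipotent radical $U$. We write $N$
for the normalizer of $T$ and $W=N/T$, and we use gothic letters for Lie algebras. We keep
the assumptions of \cite{LL} on the characteristic: $\ft$ contains regular elements, and the
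centralizer in $G$ of any semisimple element of $\fg$ is a Levi subgroup.
\bigskip

Rider \cite{Rider} described the part of $\dcb([\fg_\nil/G])$ generated by the summands of
the Springer sheaf in terms of dg modules over $\Q[W]\#H^\bullet(\B(T),\Q)$. Her proof rests
on a formality theorem, and so does the monadic approach outlined by Gunningham \cite{Gun};
see \cite{RR,Li} for the other blocks. Laumon and Letellier \cite{LL} realized Rider's
equivalence by a kernel on $\B(N)\times[\fg_\nil/G]$, and extended it to all the strata of
$$
\car=\ft/\!/W=\coprod_\lambda\car_\lambda .
$$
Here $\lambda$ runs over the conjugacy classes of Levi subgroups, and $\car_\lambda$ is the
image of the set of $s\in\ft$ with $C_G(s)\in\lambda$. The purpose of this note is to give a
simpler proof of their result.
\bigskip

The adjoint quotients $\calG=[\fg/G]$, $\calB=[\fb/B]$, $\calT=[\ft/T]$ and $\ocalT=[\ft/N]$
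fit into a diagram of stacks over $\car$
$$
\xymatrix{&&\calB\ar[lld]_q\ar[rrd]^p\ar[d]^{(q,p)}&&\\
\calT\ar[d]_\pi&&\calS:=\calT\times_\car\calG\ar[ll]\ar[rr]\ar[d]^\pi&&\calG\\
\ocalT&&\ocalS:=\ocalT\times_\car\calG\ar[ll]^-{\pr_1}\ar[rru]_-{\pr_2}&&}
$$
in which $p$ and $q$ come from $\fb\subset\fg$ and $\fb\to\ft$, and the maps $\pi$ are
$W$-torsors. Lusztig induction $\Ind=p_*q^!$ and restriction $\Res=q_!p^*$ have kernel
$$
\calN:=(q,p)_!\Q\in\dcb(\calS).
$$
A subscript $\lambda$ indicates base change to $\car_\lambda$, and a subscript $c$ indicates
base change to a point $c\in\car(k)$.

\begin{theorem}[Descent, \cite{LL}]\label{theo-descent}
For every $\lambda$ there is a complex $\bN_\lambda\in\dcb(\ocalS_\lambda)$ such that
$\pi^*\bN_\lambda\simeq\calN_\lambda$.
\end{theorem}

In \cite{LL}, the kernel is rebuilt from its perverse cohomology sheaves through a Postnikov
diagram. The arrows of the diagram are shown to be equivariant for the Springer action, and
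the diagram is descended using the purity of Steinberg stacks. We start instead from the
regular semisimple locus, where descent is immediate, and specialize to the stratum. This
gives a complex on $\ocalS_\lambda$ with an action of the local cohomology algebra $A$ of
$\ft_\reg$ at the origin. Its pullback to $\calS_\lambda$ is the free module
$A\otimes\calN_\lambda$, and $\bN_\lambda$ is its quotient by the augmentation ideal of $A$.
\bigskip

A complex $\bN_\lambda$ as above defines two functors
\begin{align*}
&\R_\lambda:\dcb(\calG_\lambda)\to\dcb(\ocalT_\lambda),&&
K\mapsto\pr_{1!}\big(\bN_\lambda\otimes\pr_2^*K\big),\\
&\I_\lambda:\dcb(\ocalT_\lambda)\to\dcb(\calG_\lambda),&&
F\mapsto\pr_{2*}\,\uHom\big(\bN_\lambda,\pr_1^!F\big).
\end{align*}
Following \cite[\S 7.1]{LL}, the direct summands of $\Ind_c(\Q)$ generate a triangulated
subcategory $\dcb(\calG_c)^\Sp$ of $\dcb(\calG_c)$, and
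$\dcb(\calG_\lambda)^\Sp\subset\dcb(\calG_\lambda)$ is the full subcategory defined by the
conditions $K_c\in\dcb(\calG_c)^\Sp$ for $c\in\car_\lambda(k)$.

\begin{theorem}\label{theo-main}
Let $\bN_\lambda\in\dcb(\ocalS_\lambda)$ be any complex with
$\pi^*\bN_\lambda\simeq\calN_\lambda$. Then $\I_\lambda$ and $\R_\lambda$ are mutually inverse
equivalences between $\dcb(\ocalT_\lambda)$ and $\dcb(\calG_\lambda)^\Sp$.

When $G$ has type $A$ and connected center, the latter category is the whole of
$\dcb(\calG_\lambda)$.
\end{theorem}

Laumon and Letellier prove this for the kernel they construct, with $k$ the algebraic closure
of a finite field. They compute the convolution of the kernel with itself by a weight
argument, and then compare Ext groups of simple objects using Springer theory and a theorem of
Achar. We show directly that, above each point $c$, the counit $\R_\lambda\I_\lambda\to1$ on a
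generator is a surjection between two sheaves of rank $|W|$. Nothing about the construction
of $\bN_\lambda$ is used, so the theorem applies to their kernel as well as to ours. Springer
theory enters only in the last assertion, on type $A$.

\begin{remark}
(1) From \cite{LL} we borrow the two elementary observations in Proposition \ref{prop-kernel}
and the idea of checking the equivalence above each point of $\car_\lambda$. They are proved
again below.

\noindent(2) The description of the Springer sheaf by nearby cycles goes back to Slodowy
\cite{Slodowy} and MacPherson; see Grinberg \cite{Grinberg}, and \cite{Kou} for nearby cycles
over general bases. Our way of moving off a stratum is in the spirit of Verdier's
specialization \cite{Verdier}. Lemma \ref{lem-split} is Maschke's argument; compare
\cite{Balmer}.

\noindent(3) Lemma \ref{lem-rank} is the classical cell count behind the Mackey formula (see
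\cite{Gun,BH}). Combining it with the faithfulness of a $W$-action follows the pattern of
Borho and MacPherson's computation of the endomorphisms of the Springer sheaf \cite{BM}.

\noindent(4) The companion statement of \cite[\S 7.2]{LL}, on perverse sheaves over the whole
of $\car$, is not considered here.
\end{remark}

\section{Preliminaries}

\subsection{Stacks and sheaves}

All stacks are algebraic and of finite type over $k$, and $\ell$ is a prime invertible in $k$.
We use the six operations on constructible $\Q$-complexes \cite{LO}. Functors are derived,
Tate twists are trivialized, and a \emph{sheaf} is a complex concentrated in degree $0$. Since
$\dcb$ does not see nilpotents, we replace a stack by its reduced substack when convenient.
Idempotents split in $\dcb$, as they do in any triangulated category with a bounded
$t$-structure \cite{LC}.
\bigskip

Let $j:S^\circ\to S$ be an open immersion of stacks and put $J=j_*\Q$. For a stack $\calY$
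over $S$, we still write $j:\calY^\circ\to\calY$ for the base change of $j$, and $J$ for the
\emph{pullback} of $J$ to $\calY$. Thus $j^*J=\Q$. We shall often use the adjunction
\begin{equation}\label{eq-adj}
\Hom(P,j_*E)=\Hom(j^*P,E),
\end{equation}
which says that a morphism to $j_*E$ is the same thing as its restriction to $\calY^\circ$.
The next lemma is a standard form of local acyclicity.

\begin{lemma}\label{lem-acyclic}
Let $f:\calZ\to\calY$ be representable and proper, with $\calZ$ smooth over $S$. Let
$\calE\in\dcb(\calZ)$ have lisse cohomology sheaves, and put $M=f_*\calE$. Then the morphism
$J\otimes M\to j_*j^*M$ which is the identity on $\calY^\circ$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to see that $J\otimes M$ is in the essential image of $j_*$. On $\calZ$ we have
$J\simeq j_*\Q$ by smooth base change, hence $J\otimes\calE\simeq j_*j^*\calE$ because the
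cohomology of $\calE$ is lisse. The projection formula for the proper map $f$ now gives
$$
J\otimes M\simeq f_*(J\otimes\calE)\simeq f_*j_*j^*\calE\simeq j_*f_*j^*\calE.\qedhere
$$
\end{proof}

\subsection{$W$-torsors and split morphisms}\label{sec-split}

Call a morphism $\phi:P\to Q$ \emph{split} if $\phi\sigma\phi=\phi$ for some
$\sigma:Q\to P$. Then $e=1-\phi\sigma$ is an idempotent of $Q$, and a morphism $g$ with source
$Q$ satisfies $g\phi=0$ if and only if $g=ge$. So the image of $e$ is a cokernel of $\phi$. In
particular, split morphisms in $\dcb$ have cokernels, and additive functors preserve these
cokernels.
\bigskip

Let $\pi:\calX\to\ocalX$ be a $W$-torsor. Let $u:1\to\pi_*\pi^*$ be the unit, and let
$\tau:\pi_*\pi^*\to1$ be the trace divided by $|W|$. Then $\tau u=1$, so every
$F\in\dcb(\ocalX)$ is a direct summand of $\pi_*\pi^*F$.

\begin{lemma}\label{lem-split}
Let $\phi:P\to Q$ be a morphism in $\dcb(\ocalX)$ such that $\pi^*\phi$ is split. Then $\phi$
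is split, and so $\mathrm{Coker}(\pi^*\phi)\simeq\pi^*\mathrm{Coker}(\phi)$.
\end{lemma}

\begin{proof}
Choose $\sigma$ with $(\pi^*\phi)\sigma(\pi^*\phi)=\pi^*\phi$ and put
$\overline{\sigma}=\tau_P\circ\pi_*\sigma\circ u_Q$. By naturality of $u$ and $\tau$,
$$
\phi\overline{\sigma}\phi
=\tau_Q\circ\pi_*\big((\pi^*\phi)\sigma(\pi^*\phi)\big)\circ u_P
=\tau_Q\circ\pi_*\pi^*\phi\circ u_P=\phi.\qedhere
$$
\end{proof}

\subsection{Cohomology of $\B(T)$}\label{sec-BT}

Let $W'$ be a subgroup of $W$ and $N'$ its inverse image in $N$. Sheaves on $\B(N')$ are the
same as finite-dimensional representations of $W'=\pi_0(N')$. In particular they are
semisimple.

\begin{lemma}\label{lem-ext}
If $\calL$ and $\calL'$ are nonzero sheaves on $\B(N')$, then $\Ext^n(\calL,\calL')\neq0$ for
some $n$.
\end{lemma}

\begin{proof}
Since $\B(T)\to\B(N')$ is a $W'$-torsor,
$$
\Ext^\bullet(\calL,\calL')
=\big(H^\bullet(\B(T),\Q)\otimes\calL^\vee\otimes\calL'\big)^{W'}.
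$$
Now $H^\bullet(\B(T),\Q)$ is the algebra of polynomial functions on $X_*(T)\otimes\Q$. The
group $W'$ acts faithfully on this vector space, so it has a free orbit. Restricting functions
to that orbit maps $H^\bullet(\B(T),\Q)$ onto the regular representation. Every irreducible
representation of $W'$ therefore occurs in $H^\bullet(\B(T),\Q)$, and the invariants above are
nonzero.
\end{proof}

\subsection{Reductive groups}\label{sec-strata}

For $s\in\ft$, let $\Phi_s$ be the set of roots whose differential vanishes at $s$. It is the
root system of the Levi subgroup $C_G(s)$, and it is empty exactly when $s\in\ft_\reg$.

We give $\ft_\lambda$ its reduced structure. It is the disjoint union of the sets
$\{s\,|\,\Phi_s=\Psi\}$, where $\Psi$ runs over one $W$-orbit of root subsystems. Each of these
sets is open in the linear subspace $\bigcap_{\alpha\in\Psi}\ker d\alpha$. It is also the
intersection of $\ft_\lambda$ with that subspace, because all the $\Psi$ have the same
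cardinality; so it is closed in $\ft_\lambda$. Hence \emph{$\ft_\lambda$ is smooth and
$s\mapsto\Phi_s$ is locally constant on it}.

\subsection{Lusztig induction and restriction}\label{sec-ind}

The map $p$ is the quotient by $G$ of the Grothendieck--Springer map, so it is representable
and proper. The map $q$ is smooth of relative dimension $0$. Thus $\Ind=p_!q^*$, and both
$\Ind$ and $\Res$ commute with base change on $\car$.

The fiber of $q$ at $t\in\ft$ is $[(t+\fu)/U]$. Since $U$ is an affine space, of dimension $d$
say, the stalks of $\Res(K)$ are
\begin{equation}\label{eq-stalk}
\Res(K)_t\simeq R\Gamma_c(t+\fu,K)[2d].
\end{equation}
In particular $\Res$, like $\Ind$, preserves boundedness.

\begin{lemma}\label{lem-rank}
The stalks of $\Res(\Q)$ and of $\Res\,\Ind(\Q)$ are concentrated in degree $0$, and have
dimension $1$ and $|W|$ respectively.
\end{lemma}

\begin{proof}
The first case is clear from (\ref{eq-stalk}). In the second, the stalk at $t$ is
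$R\Gamma_c(X,\Q)[2d]$, where
$$
X=\{(x,gB)\in(t+\fu)\times G/B\;|\;x\in\Ad(g)\fb\}.
$$
The projection $X\to G/B$ is $U$-equivariant. Its fiber at $wB$ is $t+(\fu\cap\Ad(w)\fu)$, of
dimension $d-l(w)$, and the Bruhat cell $UwB/B$ is an affine space of dimension $l(w)$. So $X$
is paved by $|W|$ affine spaces, all of dimension $d$.
\end{proof}

\section{Descent}

Put $\oft=[\ft/W]$. The stack $\ocalS$ lies over $\oft$, and $\pi:\calS\to\ocalS$ is the base
change of $\ft\to\oft$.

\subsection{Two properties of the kernel}

\begin{proposition}\label{prop-kernel}
(1) We have $\calN=f_*\calE$, where $f$ is a representable proper morphism to $\calS$ whose
source is smooth over $\ft$, and $\calE$ is a bounded complex with lisse cohomology sheaves.

\noindent(2) Above $\ft_\reg$, the complex $\calN$ is the pullback by $\pi$ of a bounded
complex.
\end{proposition}

\begin{proof}
(1) As $\calT=\B(T)\times\ft$, the map $(q,p)$ is the composite
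$$
\xymatrix{\calB\ar[r]^-\delta&\B(T)\times\calB\ar[r]^-f&
\B(T)\times(\ft\times_\car\calG)=\calS.}
$$
The map $f$ is representable and proper because $p$ is, and $\B(T)\times\calB$ is smooth over
$\ft$. The map $\delta$ is the graph of $\calB\to\B(T)$, hence a $T$-torsor. So
$\calE=\delta_!\Q$ has lisse cohomology sheaves.

(2) The map $U\times\ft_\reg\to\ft_\reg+\fu$, $(x,t)\mapsto\Ad(x)t$, is an isomorphism, so $q$
is an isomorphism above $\ft_\reg$. There $(q,p)$ becomes the graph of the map
$[\ft_\reg/T]\to\calG$ induced by $\ft\subset\fg$. This map factors through $[\ft_\reg/N]$. Its
graph is therefore the base change by $\pi$ of the graph $\gamma$ of $[\ft_\reg/N]\to\calG$,
and $\calN\simeq\pi^*\gamma_!\Q$ above $\ft_\reg$. As $\gamma$ is representable, $\gamma_!\Q$
is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{theo-descent}}

\noindent\emph{Step 1: moving off the stratum.} Consider
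$$
V=\{(s,\xi)\in\ft_\lambda\times\ft\;|\;\Phi_{s+\xi}\subset\Phi_s\}
$$
with the two $W$-equivariant maps $a,v:V\to\ft$ given by $a(s,\xi)=s+\xi$ and $v(s,\xi)=\xi$.
By \S\ref{sec-strata}, $V$ is open in $\ft_\lambda\times\ft$ and $v$ is smooth. Clearly
$v^{-1}(0)=\ft_\lambda\times\{0\}$. If $(s,\xi)\in V$, a root vanishing at $s+\xi$ vanishes at
$s$, and hence at $\xi$. Therefore
\begin{equation}\label{eq-reg}
a\big(v^{-1}(\ft_\reg)\big)\subset\ft_\reg.
\end{equation}

Form the base changes along $a$
$$
\calY=\calS\times_{\ft}V,\qquad\ocalY=\ocalS\times_{\oft}[V/W].
$$
From now on we regard them as stacks over $\oft$ \emph{by means of $v$}. The conditions $\xi=0$
and $\xi\in\ft_\reg$ give a diagram with cartesian squares
$$
\xymatrix{\calS_\lambda\ar[r]^i\ar[d]_\pi&\calY\ar[d]^\pi&\calY^\circ\ar[l]_j\ar[d]^\pi\\
\ocalS_\lambda\ar[r]^i\ar[d]&\ocalY\ar[d]^v&\ocalY{}^\circ\ar[l]_j\ar[d]\\
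\B(W)\ar[r]^i&\oft&[\ft_\reg/W]\ar[l]_-j}
$$
Let $J=j_*\Q\in\dcb(\oft)$, and let $M$ be the pullback of $\calN$ to $\calY$. Then
$i^*M=\calN_\lambda$. By (\ref{eq-reg}) and Proposition \ref{prop-kernel}(2), we may fix
$E\in\dcb(\ocalY{}^\circ)$ and an isomorphism $\pi^*E\simeq j^*M$.

By Proposition \ref{prop-kernel}(1) and proper base change, $M$ is a proper direct image of a
complex with lisse cohomology on a stack smooth over $V$. That stack is smooth over $\oft$,
since $v$ is smooth. Lemma \ref{lem-acyclic} thus gives
\begin{equation}\label{eq-free}
\pi^*j_*E\simeq j_*j^*M\simeq J\otimes M.
\end{equation}

\noindent\emph{Step 2: the module structure.} By (\ref{eq-adj}), there are unique morphisms
$$
m:J\otimes J\to J\quad\text{on }\oft,\qquad\qquad
\mu:J\otimes j_*E\to j_*E\quad\text{on }\ocalY
$$
which are the identity where $\xi$ is regular. Under (\ref{eq-free}),
\begin{equation}\label{eq-mu}
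\pi^*\mu\quad\text{corresponds to}\quad m\otimes1:J\otimes J\otimes M\to J\otimes M.
\end{equation}
Indeed, both are morphisms to $j_*j^*M$, and both restrict to the identity on $\calY^\circ$.
For the same reason, the adjunction map $\Q\to J$ is a unit for $m$.

The category $\dcb(\B(W))$ is that of finite-dimensional graded representations of $W$. We view
$A=i^*J$ as such a representation, with the multiplication $i^*m$. It lives in degrees $\geq0$.
Its degree $0$ part is $\Q$, spanned by the unit, because $\ft$ is smooth and $\ft_\reg$ is
dense in it. So $A=\Q\oplus A^+$, where $A^+$ is the part of positive degree, and the
multiplication
$$
m^+:A^+\otimes A\to A
$$
has image $A^+$. Like any map of graded vector spaces, $m^+$ is split, and its cokernel is $\Q$.
\bigskip

\noindent\emph{Step 3: the kernel.} Restricting $i^*\mu$ to the summand $A^+$ of $A$, we obtain
a morphism
$$
\phi:A^+\otimes i^*j_*E\longrightarrow i^*j_*E
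$$
in $\dcb(\ocalS_\lambda)$. By (\ref{eq-mu}), $\pi^*\phi$ is identified with
$$
m^+\otimes1:A^+\otimes A\otimes\calN_\lambda\longrightarrow A\otimes\calN_\lambda ,
$$
which is split with cokernel $\calN_\lambda$. By Lemma \ref{lem-split}, $\phi$ has a cokernel
$\bN_\lambda$, and $\pi^*\bN_\lambda\simeq\calN_\lambda$.\qed

\begin{remark}
The stratum is used only to ensure that $V$ is open and that $v$ is smooth. Some restriction is
needed, since $\calN$ does not descend above the whole of $\car$ in general; see \cite{Gun} and
\cite[\S 5.4]{LL}.
\end{remark}

\section{The functors $\I_\lambda$ and $\R_\lambda$}

For the rest of the paper, $\bN_\lambda\in\dcb(\ocalS_\lambda)$ is an arbitrary complex with
$\pi^*\bN_\lambda\simeq\calN_\lambda$. We abbreviate $\I=\I_\lambda$ and $\R=\R_\lambda$. For
$c\in\car_\lambda(k)$, the letter $\iota$ stands for any of the closed immersions
$\calX_c\to\calX_\lambda$.

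\subsection{First properties}

\begin{lemma}\label{lem-functors}
(1) We have $\pi^*\circ\R\simeq\Res_\lambda$ and $\I\circ\pi_*\simeq\Ind_\lambda$.

\noindent(2) The functors $\R$ and $\I$ preserve boundedness, and $\R$ is left adjoint to $\I$.

\noindent(3) If a morphism is invertible above $c$, then so is its image under $\R$ or $\I$.
\end{lemma}

\begin{proof}
Write $g=(q_\lambda,p_\lambda)$, so that $\pi^*\bN_\lambda\simeq g_!\Q$. Assertion (1) follows
from base change along $\pi$ and the projection formulas
$$
g_!\Q\otimes(-)\simeq g_!g^*,\qquad
\uHom(\bN_\lambda,\pi_*(-))\simeq\pi_*\uHom(g_!\Q,-)\simeq\pi_*g_*g^!.
$$
By (1) and \S\ref{sec-split}, $\I(F)$ is a direct summand of $\Ind_\lambda(\pi^*F)$, while
$\pi^*\R(K)\simeq\Res_\lambda(K)$. Now $\Ind_\lambda$ and $\Res_\lambda$ preserve boundedness.
As they commute with base change, they also preserve the property of vanishing above $c$. So
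$\I$ and $\R$ preserve both properties, and (3) follows by taking cones. The adjunction is the
composite of the adjunctions for $\pr_2^*$, $\bN_\lambda\otimes-$ and $\pr_{1!}$.
\end{proof}

Choose $s\in\ft$ above $c$. Then $\ocalT_c=\B(N_s)$, where $N_s$ is the inverse image in $N$ of
the stabilizer $W_s$ of $s$. The direct image
$$
P_c:=\pi_*\Q
$$
under $\pi:\calT_c\to\ocalT_c$ is the sheaf of rank $|W|$ given by the representation $\Q[W]$ of
$W_s$. It contains every simple sheaf as a direct summand, so its direct summands generate
$\dcb(\ocalT_c)$ as a triangulated category. Lemma \ref{lem-functors}(1) gives
\begin{equation}\label{eq-IP}
\I(\iota_*P_c)\simeq\Ind_\lambda(\iota_*\Q)\simeq\iota_*\Ind_c(\Q).
\end{equation}

\subsection{The isomorphism $\R_\lambda\circ\I_\lambda\simeq1$}

\begin{theorem}\label{theo-counit}
The counit $\varepsilon_F:\R\I(F)\to F$ is an isomorphism for every $F\in\dcb(\ocalT_\lambda)$.
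\end{theorem}

\begin{proof}
We begin with $F=\iota_*P_c$. By (\ref{eq-IP}) we have
$\pi^*\R\I(\iota_*P_c)\simeq\iota_*\Res_c\Ind_c(\Q)$. So by Lemma \ref{lem-rank}, the source of
$\varepsilon_{\iota_*P_c}$ is, like its target, a sheaf of rank $|W|$ on $\ocalT_c$ extended by
zero. It is therefore enough to prove surjectivity. Since $P_c$ is semisimple, this comes down
to showing that $\varepsilon_{\iota_*\calL}\neq0$ for each simple summand $\calL$ of $P_c$.

By adjunction, $\varepsilon_{\iota_*\calL}$ corresponds to the identity of $\I(\iota_*\calL)$.
So we need only show that $\I(\iota_*\calL)\neq0$. For the constant sheaf $\Q$ on
$\calG_\lambda$, we have
$$
\Hom\big(\Q,\I(\iota_*\calL)[n]\big)=\Hom\big(\R(\Q),\iota_*\calL[n]\big)
=\Ext^n\big(\R(\Q)_c,\calL\big).
$$
By Lemmas \ref{lem-functors}(1) and \ref{lem-rank}, $\R(\Q)_c$ is a sheaf of rank one. Hence the
last group is nonzero for some $n$, by Lemma \ref{lem-ext}. This proves that
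$\varepsilon_{\iota_*P_c}$ is an isomorphism.

The objects on which $\varepsilon$ is invertible form a triangulated subcategory closed under
direct summands. It therefore contains $\iota_*\dcb(\ocalT_c)$.

Now let $F$ be arbitrary. The adjunction map $F\to\iota_*F_c$ gives a commutative square
$$
\xymatrix{\R\I(F)\ar[r]^-{\varepsilon_F}\ar[d]&F\ar[d]\\
\R\I(\iota_*F_c)\ar[r]^-\sim&\iota_*F_c}
$$
whose vertical arrows are invertible above $c$, by Lemma \ref{lem-functors}(3). Thus
$\varepsilon_F$ is invertible above every $c\in\car_\lambda(k)$, and so it is invertible.
\end{proof}

\section{Main results}

The two statements of this section together make up Theorem \ref{theo-main}.

\subsection{Derived categories}

\begin{theorem}
The functor $\I$ takes values in $\dcb(\calG_\lambda)^\Sp$, and $\I$ and $\R$ are mutually
inverse equivalences between $\dcb(\ocalT_\lambda)$ and $\dcb(\calG_\lambda)^\Sp$.
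\end{theorem}

\begin{proof}
Let $F\in\dcb(\ocalT_\lambda)$ and $c\in\car_\lambda(k)$. By Lemma \ref{lem-functors}(3), we have
$\I(F)_c\simeq\I(\iota_*F_c)_c$. The complex $F_c$ lies in the triangulated category generated by
the direct summands of $P_c$. By (\ref{eq-IP}), $\I(F)_c$ then lies in the one generated by the
direct summands of $\Ind_c(\Q)$. Hence $\I(F)\in\dcb(\calG_\lambda)^\Sp$.

In view of Theorem \ref{theo-counit}, it remains to show that the unit $\eta_K:K\to\I\R(K)$ is
invertible for $K\in\dcb(\calG_\lambda)^\Sp$. By the same theorem and the identity
$\I(\varepsilon_F)\circ\eta_{\I(F)}=1$, the unit is invertible on the essential image of $\I$. By
(\ref{eq-IP}), this image contains $\iota_*\Ind_c(\Q)$. Passing to direct summands, shifts and
cones, we find that $\eta$ is invertible on $\iota_*\dcb(\calG_c)^\Sp$, and in particular on
$\iota_*K_c$. By Lemma \ref{lem-functors}(3), the map $K\to\iota_*K_c$ identifies $\eta_K$ with
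$\eta_{\iota_*K_c}$ above $c$. So $\eta_K$ is invertible above every $c$, hence invertible.
\end{proof}

\subsection{Groups of type $A$}

\begin{proposition}
Suppose that $G$ has type $A$ and connected center. Then $\dcb(\calG_c)^\Sp=\dcb(\calG_c)$ for
every $c$, and so $\dcb(\calG_\lambda)^\Sp=\dcb(\calG_\lambda)$ for every $\lambda$.
\end{proposition}

\begin{proof}
Let $s\in\ft$ lie above $c$ and put $L=C_G(s)$. The Jordan decomposition identifies $\calG_c$ with
$[(s+\fl_\nil)/L]$, and the connected component $[(s+\fu)/B]$ of $\calB_c$ with
$[(s+(\fu\cap\fl))/(B\cap L)]$. So, up to a shift, the Springer sheaf of $L$ is a direct summand
of $\Ind_c(\Q)$.

The Levi subgroup $L$ again has type $A$ and connected center \cite[Lemma 13.14]{DM}. Its adjoint
group is a product of projective linear groups, and the quotient map is bijective on nilpotent
elements (see \cite{Jantzen}). A projective linear group has finitely many nilpotent orbits, all
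with connected stabilizers. The same then holds for $L$, because its center is connected. The
simple perverse sheaves on $[\fl_\nil/L]$ are thus the intersection complexes of the orbit
closures, with constant coefficients. They generate $\dcb([\fl_\nil/L])$, and by the classical
Springer correspondence each of them is a direct summand of the Springer sheaf
\cite{BM,Jantzen}.
\end{proof}

\end{document}
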